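# Resolution and dynamic range of a nonlinear fiber gyroscope probed by a single pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the error made in one run of a Kerr fiber gyroscope when the signal can lie anywhere in an interval $|\phi|\le W$. With $\bar N$ photons in the fiber on average, the least mean square error is asymptotically $C/\bar N^4$, with an exact constant $C<0.115$. A single pulse attains it for $W$ up to $\bar N^{-1/3-\epsilon}$. Photon counting has a mean square error at least 21 times larger, and it can keep the $\bar N^{-4}$ law only for $W=O(1/\bar N)$. For wider intervals the error still beats Heisenberg scaling. With no prior information its optimal root-mean-square value is $0.977/(\bar N\ln\bar N)$.

## I. Introduction

When a signal is encoded by a nonlinear interaction, its uncertainty can fall with the mean photon number $\bar N$ faster than the Heisenberg law $1/\bar N$ [1–3]. A fiber gyroscope is a natural place to use this effect, because the sensing coil is itself a Kerr medium. Luis, Morales, and Rivas [4] analyzed this device. From the Fisher information of photon counting they obtained $\Delta^2\phi\simeq1/(30\bar N^4)$ for coherent plus squeezed light. Later work on Kerr interferometers has examined the Fisher information of many other probes [5,6].

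These figures are local. They are approached after many repetitions, and they presuppose that the signal is nearly known. Hall and Wiseman [7] showed how much this matters. For a generator $NJ_z$ at fixed $N$, or for any function of the photon number of one mode, the average error of one probe cannot scale better than the prior width divided by $\bar N$. They proposed recovering the nonlinear scaling with a growing sequence of probes. Attainable errors with exact constants are known for linear generators [8–10]. We know of no earlier single-pulse scheme for the gyroscope that escapes the obstruction of Ref. [7].

In this work we construct such schemes. The eigenvalues of the gyroscope generator are products of two integers, and they become closely spaced once different total photon numbers are superposed. For the worst-case mean square error $\Delta^2\phi$ over $|\phi|\le W$, we prove the following as $\bar N\to\infty$.

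1. If $W\bar N^2\to\infty$ and $W\le\bar N^{-1/3-\epsilon}$, the optimum over all probes and measurements is $(C+o(1))/\bar N^4$. One pulse attains it with an exactly unbiased estimate.
2. If $W=\bar N^{-w}$ with $0<w\le1/3$, one pulse gives $\Delta\phi\le\bar N^{-1-\sqrt{2w+3w^2}+o(1)}$.
3. With no prior information, the optimal single-pulse error is $\Delta\phi\simeq0.977/(\bar N\ln\bar N)$.

The schemes of Ref. [4] turn out to obey $\Delta^2\phi\ge(\pi^2/4-o(1))/\bar N^4$, and in one pulse their error is at least of order $W/\bar N$. The first result therefore improves both their resolution and their range.

## II. Model

### A. Probe and transformation

We adopt the lossless model of Ref. [4]. A pulse occupies two counterpropagating modes with number operators $N_\pm$. With the linear Sagnac phase and the static Kerr phase compensated, the rotation acts as

$$U_\phi=e^{-i\phi G},\qquad G=N_+^2-N_-^2=N(N_+-N_-),\tag{2.1}$$

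where $N=N_++N_-$ and $\phi$ is proportional to the angular speed.

The probe may be entangled with auxiliary systems that stay outside the fiber, such as a phase reference. The resource is the light sent into the fiber, $\langle N\rangle\le\bar N$. In Sec. III F the reference photons are counted as well.

### B. Spectrum

The eigenvalues of $G$ are the integers $g\not\equiv2\pmod 4$. Let $\nu(g)$ be the least photon number with which $g$ can be realized, and let $|g\rangle$ be a corresponding number state. Exchanging the modes gives $\nu(-g)=\nu(g)$. For positive integers $a,b$ we have

$$\nu(g)\ge\sqrt{|g|},\qquad \nu(4ab)\le2\max(a,b).\tag{2.2}$$

The second inequality follows by taking $N_+=a+b$ and $N_-=|a-b|$.

### C. Measurement

We allow any measurement with a real outcome $\tilde\phi$, biased or not, and define

$$\Delta^2\phi=\sup_{|\phi|\le W}\big\langle(\tilde\phi-\phi)^2\big\rangle .\tag{2.3}$$

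The Fisher information cannot replace this quantity, since it is unbounded at fixed $\bar N$ (compare Ref. [11]). For example, a superposition of the vacuum and $|n,0\rangle$, with weight $\bar N/n$ on the latter, has $F_Q\simeq4\bar Nn^3$ for large $n$.

### D. The error as a canonical variable

For the lower bounds we adapt the method of Ref. [8]. Purify the probe and dilate the measurement, so that $\tilde\phi$ is the value of a self-adjoint operator $T$ in the state $U_\phi|\Psi\rangle$. Treat the signal as a coordinate and form the normalized state $u(\phi)U_\phi|\Psi\rangle$. Here $u=W^{-1/2}\cos(\pi\phi/2W)$ for $|\phi|\le W$, and $u=0$ elsewhere. Define

$$Q=\phi-T,\qquad P=-i\partial_\phi .\tag{2.4}$$

For each value of $T$ these are a translated position and its momentum, so every position–momentum inequality applies to them.

The mean $\langle Q^2\rangle$ is the square error averaged with the prior $u^2$. Hence $\langle Q^2\rangle\le\Delta^2\phi$. A Fourier transform in $\phi$ shows that $P$ is distributed as $\xi-G$, where $\xi$ is independent of $G$ and

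$$\langle\xi^2\rangle=\|u'\|^2=\pi^2/(4W^2).\tag{2.5}$$

## III. Quantum resolution for different signal ranges

### A. Limit for arbitrary probes

Let $E_0$ be the lowest eigenvalue of $-d^2/dx^2+|x|^{1/2}$ on the line. Scaling gives $\lambda Q^2+|P|^{1/2}\ge E_0\lambda^{1/5}$ for every $\lambda>0$. Optimizing $\lambda$ yields $\langle Q^2\rangle\langle|P|^{1/2}\rangle^4\ge C$, where

$$C=\frac{256}{3125}E_0^5=\inf_{\|\psi\|=1}\|\psi'\|^2\Big(\int|x|^{1/2}|\psi|^2dx\Big)^4 .\tag{3.1}$$

The second equality holds because the ground state saturates the bound, by the virial theorem.

A Gaussian trial function bounds $C$ from above. For a lower bound we use Stam's inequality $4\|\psi'\|^2\ge2\pi e^{1-2S}$, where $S$ is the entropy of $|\psi|^2$ [12]. At fixed $m=\langle|x|^{1/2}\rangle$ the largest entropy is $2+2\ln m$, reached by a density proportional to $e^{-2\sqrt{|x|}/m}$. Thus

$$0.078<\frac{\pi}{2e^3}\le C\le\frac{\Gamma(3/4)^4}{2\pi^2}<0.115 .\tag{3.2}$$

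Since $|P|^{1/2}\le|G|^{1/2}+|\xi|^{1/2}$, Eqs. (2.2) and (2.5) give, for all $\bar N$ and $W$,

$$\Delta^2\phi\ge\frac{C}{\big(\bar N+\sqrt{\pi/2W}\big)^4}.\tag{3.3}$$

This also holds for any number of entangled pulses sent in parallel with total mean number $\bar N$, because $|\sum_iG_i|^{1/2}\le\sum_iN_i$.

### B. Photon counting

In Ref. [4] the probe occupies only the two fiber modes, and the measurement commutes with $N$. We may then condition on $N$, whose distribution does not depend on $\phi$. In each sector $|G|\le N^2$.

A square well of half-width $\ell$ and depth $V$ has ground energy $\varkappa^2$, where $\cos\varkappa\ell=\varkappa/\sqrt V$. Since $\cos\theta\ge1-2\theta/\pi$ on $[0,\pi/2]$,

$$Q^2+V\,\mathbf 1[|P|>\ell]\ge\frac{\pi^2}{(2\ell+\pi/\sqrt V)^2}.$$

Fix $\delta>0$ and take $s=\delta^2\bar N^2$, $\ell=N^2+s$, and $V=(\pi/2s)^2$. The right side is at least $\pi^2/[4(N+2\delta\bar N)^4]$. If $W\bar N^2\to\infty$, Eq. (2.5) gives $V\Pr(|\xi|>s)=o(\bar N^{-4})$. We average over $N$ using convexity and let $\delta\to0$:

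$$\Delta^2\phi\ge\frac{\pi^2/4-o(1)}{\bar N^4}.\tag{3.4}$$

This is the $\pi$-corrected limit [8] applied sector by sector.

The range is limited by the number of eigenvalues, as in Ref. [7]. Suppose that $G$ takes $d$ values on the probe, with projectors $\Pi_g$. The Cauchy–Schwarz inequality gives

$$U_\phi|\Psi\rangle\langle\Psi|U_\phi^\dagger\le d\sum_g\Pi_g|\Psi\rangle\langle\Psi|\Pi_g ,$$

whose right side does not depend on $\phi$. For $\phi$ uniform on $[-W,W]$, it follows that

$$\Pr(|\tilde\phi-\phi|\le\tau)\le d\,\tau/W .\tag{3.5}$$

A sector has $d\le N+1$. Taking $\tau=2\Delta\phi$ and using Chebyshev's inequality, we get for one pulse

$$\Delta\phi\ge\frac{3W}{8(\bar N+1)}.\tag{3.6}$$

So photon counting can have resolution of order $\bar N^{-2}$ only when $W=O(1/\bar N)$.

### C. Unbiased estimation with an irregular spectrum

We now build probes that behave exactly as if the spectrum were continuous. Let $g(x)$ assign to each real $x$, measurably, an eigenvalue with $|g(x)-x|\le h$. Assume that $hW$ is small. Given a real normalized function $\psi$, put

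$$\sigma(x)=W(1+W|x|)^{-3},\qquad\rho=\psi^2*\sigma .\tag{3.7}$$

Both are probability densities, and $\rho(y)\le(1+W|x-y|)^3\rho(x)$.

We use an iteration of the type introduced for irregular sampling by Feichtinger and Gröchenig [13]. Fix a real Schwartz function $\mathcal K_1$ whose Fourier transform equals one on $[-2,2]$. Set $\mathcal K(x)=W\mathcal K_1(Wx)$ and

$$(Af)(x)=\int\big[\mathcal K(x-y)-\mathcal K(x-g(y))\big]f(y)\,dy .$$

By the mean value theorem, the bracket is $O\big(hW^2(1+W|x-y|)^{-5}\big)$. Therefore $|f|\le\rho$ implies $|Af|\le c\,hW\rho$, with an absolute constant $c$. The series $f=\sum_{n\ge0}A^n\rho$ then converges and satisfies

$$f=\rho+Af,\qquad f=\big(1+O(hW)\big)\rho>0 .$$

The Fourier transform of the first equation gives

$$\int e^{itg(x)}f(x)\,dx=\int e^{itx}\rho(x)\,dx\qquad(|t|\le2W).\tag{3.8}$$

Let $p_g$ be the integral of $f$ over the set where $g(x)=g$, and take the probe

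$$|\Psi\rangle=\sum_g\sqrt{p_g}\,|g\rangle .$$

It is normalized by Eq. (3.8) at $t=0$. The same equation shows that the states $U_\phi|\Psi\rangle$ with $|\phi|\le W$ have the same mutual overlaps as the functions

$$e^{-i\phi x}\psi(x)\;e^{-i\phi z}\sqrt{\sigma(z)}\in L^2(\mathbb R^2).$$

Hence one isometry, independent of $\phi$, maps the first family onto the second. Apply it and measure $i\partial_x$. The outcome is $\phi$ plus a noise with the even density $|\hat\psi|^2$. The estimate is therefore exactly unbiased on the whole range, and

$$\Delta^2\phi=\|\psi'\|^2,\qquad \langle N\rangle\le\big(1+O(hW)\big)\int\rho(x)\,\nu(g(x))\,dx .\tag{3.9}$$

### D. Ranges that shrink as a power of the photon number

It remains to choose eigenvalues that cost few photons. For an integer $H\ge1$ and $y\ge0$, define

$$\mu(y)=\min\{\max(a,b):\ y<ab\le y+H\}.\tag{3.10}$$

For $x\ge0$ let $g(x)=4ab$, where $(a,b)$ is a minimizing pair for $y=x/4$. Extend $g$ to negative $x$ by symmetry. Then $h=4H$ and $\nu(g(x))\le2\mu(|x|/4)\le|x|/2+2$.

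Take $\psi(x)=X^{-1/2}\psi_1(x/X)$, with $\psi_1$ smooth, normalized, and supported in $[-1,1]$. Write $V_1=\int|x|^{1/2}\psi_1^2\,dx$ and $Y=X/2$. Then $\Delta^2\phi=\|\psi_1'\|^2/X^2$.

To bound the photon number, note three facts:

- The density obeys $\rho=O(1/X)$.
- Its moment obeys $\int|x|^{1/2}\rho\,dx\le V_1\sqrt X+O(W^{-1/2})$.
- The region $|x|>2X$ contributes $O\big(\int_X^\infty z\sigma\,dz\big)=O(1/W^2X)$ to the integral in Eq. (3.9).

Together they give

$$\langle N\rangle\le\big(1+O(HW)\big)\Big[V_1\sqrt X+O\Big(\frac JX+\frac1{\sqrt W}+\frac1{W^2X}\Big)\Big],\tag{3.11}$$

where $J=\int_0^Y[\mu(y)-\sqrt y]_+\,dy$ and $[\,\cdot\,]_+$ denotes the positive part.

Products of two nearly equal factors are known to occur in every interval of length a constant times $y^{1/4}$, and in almost every interval of polylogarithmic length [14]. The first fact would take us only to $W=o(\bar N^{-1/2})$. The second does not control $J$, because the rare exceptional intervals are expensive. In Appendix A we bound their total cost. For $H=\lfloor Y^\eta\rfloor$ with fixed $0<\eta<1/4$, we prove

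$$J\le o(Y^{3/2})+O\big(Y^{1+\kappa(\eta)+\epsilon}\big),\qquad\kappa(\eta)=1+\eta-\sqrt{2\eta+4\eta^2},\tag{3.12}$$

for every $\epsilon>0$. The function $\kappa$ is decreasing, and $\kappa(1/6)=1/2$.

**Sharp resolution.** Let $W=\bar N^{-w}$ with $1/3<w\le1/2$. A scheme for this range also serves every smaller range. Choose $1/6<\eta<w/2$ and $X=(1-\delta)(\bar N/V_1)^2$. Then $HW\to0$ and $J=o(X^{3/2})$, so Eq. (3.11) gives $\langle N\rangle\le\bar N$ for large $\bar N$. The error is

$$\Delta^2\phi=\frac{\|\psi_1'\|^2V_1^4}{(1-\delta)^2\bar N^4}.$$

The functional in Eq. (3.1) is invariant under dilations, so its infimum is approached by admissible functions $\psi_1$. Combining this with Eq. (3.3), we obtain the main result:

$$\boxed{\ \inf\Delta^2\phi=\frac{C+o(1)}{\bar N^4}\quad\text{if}\quad W\bar N^2\to\infty\ \text{ and }\ W\le\bar N^{-1/3-\epsilon}.\ }\tag{3.13}$$

By Eqs. (3.2) and (3.4), this is more than 21 times below the photon-counting limit. The range exceeds that allowed by Eq. (3.6) by a factor $\bar N^{2/3-\epsilon}$.

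The value $1/(30\bar N^4)$ of Ref. [4] lies below Eq. (3.13), so no single run reaches it on these ranges. If the photons are shared among $m\ge2$ repetitions, that formula becomes $m^3/(30\bar N^4)$, which is already above Eq. (3.13).

**Wider ranges.** Now let $0<w\le1/3$. Take $X=\bar N^\beta$, with $\beta>1$ slightly below $1+\sqrt{2w+3w^2}$. Then $\beta<2$ and $w/\beta<1/4$. Moreover $(\beta+w-1)^2<2w\beta+4w^2$, which says that $\beta\kappa(w/\beta)<1$.

For $\eta$ slightly below $w/\beta$, we have $HW\to0$, and every term in Eq. (3.11) is $o(\bar N)$. Since $\Delta\phi=O(1/X)$, one pulse achieves

$$\Delta\phi\le\bar N^{-1-\sqrt{2w+3w^2}+o(1)}.\tag{3.14}$$

For every such $w$ this beats the photon-counting bound (3.6), of order $\bar N^{-1-w}$, by a power of $\bar N$.

**Two pulses.** One extra pulse extends Eq. (3.13) to any fixed $W<\pi/2$. Spending a small part of the resources to remove ambiguities is a familiar idea [7,8]. Here a single preliminary step suffices.

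The first pulse has amplitudes proportional to $f(g/M)$ on the odd eigenvalues, where $f$ is smooth and compactly supported and $M=\bar N^{3/4}$. It uses $O(M)$ photons, since $\nu(g)\le|g|$. The canonical phase measurement on the odd eigenvalues estimates $\phi$ modulo $\pi$. By Poisson summation, its error exceeds $\bar N^{-1/2}$ with probability smaller than any power of $1/\bar N$.

We undo the estimated phase on the second pulse, apply the scheme above with $w=1/2$, and project the final estimate onto $[-W,W]$. The two unentangled pulses then attain $(C+o(1))/\bar N^4$, which is optimal by Eq. (3.3).

### E. No prior information

The spectrum contains no four consecutive integers, but it contains every odd integer. The natural global task is therefore to estimate $\phi$ modulo $\pi$. In this subsection

$$\Delta^2\phi=\sup_\phi\big\langle\sin^2(\tilde\phi-\phi)\big\rangle .$$

Let $\psi_g^2$ be the probability of $G=g$, with $\psi_g\ge0$. Averaging $\langle e^{2i(\tilde\phi-\phi)}\rangle$ over a uniform $\phi$ keeps only matrix elements between eigenvalues that differ by two. Its modulus is therefore at most $\sum_g\psi_g\psi_{g+2}$, and

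$$\Delta^2\phi\ge\frac14\sum_{g\in\mathbb Z}(\psi_{g+2}-\psi_g)^2 .\tag{3.15}$$

Equality holds for $\sum_{g\ \mathrm{odd}}\psi_g|g\rangle$ with the canonical phase measurement.

Even eigenvalues are now useless, and the probe cannot skip the odd primes, for which $\nu(g)=|g|$. In Appendix B we minimize Eq. (3.15) under $\sum_g\psi_g^2\nu(g)\le\bar N$. The result is

$$\inf\Delta\phi=\frac{\pi^2|a_1'|^{3/2}+o(1)}{6\sqrt3\,\bar N\ln\bar N}\simeq\frac{0.977}{\bar N\ln\bar N},\tag{3.16}$$

where $a_1'=-1.01879\ldots$ is the first zero of the derivative of the Airy function. A single pulse thus beats Heisenberg scaling even for a completely unknown signal, and the gain is exactly one logarithm.

### F. Counting the reference photons

The probes above superpose different values of $N$, so they need a phase reference. The gain in range survives when the reference is counted, if we ask for a fixed confidence instead of a mean square error.

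Let exactly $K$ photons be shared among the two fiber modes and one mode that bypasses the fiber. Suppose that $W=o(1/\ln K)$, and choose $H\le K^{1/4}$ with $H/\ln K\to\infty$ and $HW\to0$. Divide $[-K^2,K^2]$ into cells of length $8H$. By Eq. (A1), all but a fraction $o(1)$ of the cells contain an eigenvalue $g_j$ with $\nu(g_j)\le K$.

For a fixed smooth profile $\psi_1$ supported in $[-1,1]$, take the probe proportional to

$$\sum_j\psi_1(g_j/K^2)\,|g_j\rangle\,|K-\nu(g_j)\rangle .$$

Map each basis state to the normalized indicator of its cell. Uniformly for $|\phi|\le W$, the output is within $o(1)$ in norm of $K^{-1}e^{-i\phi x}\psi_1(x/K^2)$. Measuring $i\partial_x$ and optimizing $\psi_1$ gives

$$\Pr\big(|\tilde\phi-\phi|\le t/K^2\big)\to\lambda_0(t).\tag{3.17}$$

Here $\lambda_0(t)$ is the largest weight that the Fourier transform of a normalized function on $[-1,1]$ can have in $[-t,t]$, as in linear phase estimation [10].

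This confidence is optimal when $WK^2\to\infty$. Indeed, Sec. II D then gives $|P|\le(1+o(1))K^2$ with probability tending to one.

The range is optimal up to a power of the logarithm. Ford [15] proved that the number of distinct products $ab$ with $a,b\le K$ has order $K^2(\ln K)^{-\delta_0}(\ln\ln K)^{-3/2}$, where $\delta_0=0.086\ldots$. By Eq. (3.5), the worst-case confidence of every scheme tends to zero once $W\ge(\ln K)^{-\delta_0}$.

## IV. Conclusions

We have found the least error with which the nonlinear gyroscope can measure a signal in one run. The optimum $C/\bar N^4$ is reached over a range much wider than photon counting allows. Beyond that range the error remains below Heisenberg scaling, down to an exact logarithmic gain when nothing is known in advance.

Two limitations should be stated. First, we do not claim that the exponent $1/3$ in Eq. (3.13), or the curve in Eq. (3.14), is optimal. Stronger results on gaps between products would widen the range through Eq. (3.11). Second, the model is lossless and the optimal probes and measurements are idealized. We offer no optical implementation of them.

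## Appendix A: Cost of the eigenvalues

We prove Eq. (3.12). Write $e(x)=e^{2\pi ix}$, and $A\lesssim B$ for $A=O(B)$. Constants may depend on the fixed parameters $k,\eta,\delta,\epsilon$, and the small number $\epsilon$ may change from line to line. The divisor function obeys $\tau(n)\lesssim n^\epsilon$.

We use two standard forms of the large sieve [16].

(L1) A set of integers in $[0,Y]$ that avoids $H$ residue classes modulo each prime of a set $\mathcal P\subset(H,\sqrt Y]$ has $\lesssim Y/\sum_{p\in\mathcal P}(H/p)$ elements.

(L2) If the real frequencies $\lambda$ are at least $\gamma$ apart, then

$$\int_0^Y\Big|\sum_\lambda b_\lambda e(\lambda y)\Big|^2dy\lesssim(Y+\gamma^{-1})\sum_\lambda|b_\lambda|^2 .$$

### 1. Typical intervals

Let $H\le Y^{1/4}$ and $H/\ln Y\to\infty$. Fix a small $\delta>0$, and let $\delta\sqrt Y\le B\le\sqrt Y$.

Suppose that $(y,y+H]$ contains no multiple of any prime in $[(1-\delta)B,B]$. Then $\lfloor y\rfloor$ avoids $H$ classes modulo each of these primes. By (L1) and the prime number theorem, such $y\le Y$ have measure $\lesssim Y\ln Y/H=o(Y)$.

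For the remaining $y$ in $[(1-\delta)^2B^2,B^2]$, the interval contains a product whose factors are at most $(1+O(\delta))\sqrt y$. Finitely many values of $B$ cover $[\delta^2Y,Y]$. Letting $\delta\to0$ slowly, we get

$$\mu(y)\le\sqrt y+o(\sqrt Y)\quad\text{on }[0,Y],\text{ outside a set of measure }o(Y).\tag{A1}$$

### 2. Exceptional intervals

For $H\le B\le\sqrt Y$, let $\mathcal E(B)$ be the set of $y\in[0,Y]$ such that $(y,y+H]$ contains no multiple of any integer in $[B,4B]$. Fix $k\ge1$. Let $D$ be an integer with $1\le D\le H/2$, and suppose that $R=B/D$ exceeds a large constant depending on $k$. We claim that

$$|\mathcal E(B)|\lesssim Y^\epsilon\,(Y+R^{2k}D^2)\,\frac{D^{k-1}}{H^k}.\tag{A2}$$

For $D=1$ this is the usual large sieve. The gain comes from applying it to $D$ dilated copies of the interval at once.

Put $\ell=\lfloor H/2D\rfloor$, so that $H/4D\le\ell<R$. For each prime $p\in(R,2R]$, define

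$$\chi_p(m)=\frac\ell p-\mathbf 1\big[p\text{ divides one of }m+1,\dots,m+\ell\big].$$

This function has period $p$, mean zero, and mean square at most $\ell/p$. Let $q$ run over the products of $k$ distinct such primes, and set

$$F(m)=\sum_q\prod_{p|q}\chi_p(m),\qquad\Sigma=\sum_q\frac{\ell^k}{q}\gtrsim\frac{\ell^k}{(\ln Y)^k}.$$

Take $y\in\mathcal E(B)$, an integer $d$ with $D\le d<2D$, and $m=\lfloor y/d\rfloor$. The numbers $d(m+1),\dots,d(m+\ell)$ lie in $(y,y+H]$, and $dp\in[B,4B]$. Hence no $p$ divides any of $m+1,\dots,m+\ell$, and $F(m)=\Sigma$. Therefore

$$Z(y):=\sum_{d=D}^{2D-1}F(\lfloor y/d\rfloor)=D\Sigma\quad\text{on }\mathcal E(B).\tag{A3}$$

We now bound the mean square of $Z$. By the Chinese remainder theorem, $F(m)=\sum_\xi\alpha_\xi e(\xi m)$. Here $\xi$ runs modulo one over the reduced fractions $r/q$, and $\sum|\alpha_\xi|^2\le\Sigma$.

The step function $F(\lfloor y\rfloor)$ then has the Fourier series $\sum_\xi c_\xi e(\xi y)$ over all reduced fractions $\xi=r/q$. Its coefficients satisfy $|c_\xi|=|\alpha_\xi|\,|\sin\pi\xi|/|\pi\xi|$, with $\alpha$ extended periodically. This decay and the divisor bound give

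$$\sum_\xi\tau(|r|)\,|c_\xi|^2\lesssim Y^\epsilon\,\Sigma .\tag{A4}$$

Thus $Z(y)=\sum_\lambda b_\lambda e(\lambda y)$, where $b_\lambda$ is the sum of $c_\xi$ over the pairs $(d,\xi)$ with $\xi/d=\lambda$. The frequencies $\lambda$ have denominators at most $2D(2R)^k$, so their spacing is $\gtrsim D^{-2}R^{-2k}$.

For each pair put $d_0=\gcd(d,r)$. The reduced denominator of $\lambda$ is $v=qd/d_0$, so $d/d_0$ divides $v$. At fixed $\lambda$, the pair is determined by $d_0$ and $d/d_0$. Summing over the pairs that belong to $\lambda$, we find

$$\sum\frac1{d_0}\le\tau(v)(1+\ln2D)\lesssim Y^\epsilon .$$

Apply the Cauchy–Schwarz inequality with these weights. Using $\sum_{d<2D}\gcd(d,r)\le2D\tau(|r|)$ and Eq. (A4), we obtain

$$\sum_\lambda|b_\lambda|^2\lesssim Y^\epsilon\sum_\xi|c_\xi|^2\sum_{d<2D}\gcd(d,r)\lesssim Y^\epsilon D\,\Sigma .$$

Now (L2) and Eq. (A3) give

$$|\mathcal E(B)|\,D^2\Sigma^2\lesssim Y^\epsilon(Y+R^{2k}D^2)\,D\,\Sigma .$$

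Since $\Sigma\gtrsim Y^{-\epsilon}(H/D)^k$, this proves Eq. (A2).

### 3. Total cost

Let $H=\lfloor Y^\eta\rfloor$ with $0<\eta<1/4$. For $j\ge1$ define

$$B_j=(H\sqrt Y)^{1/(j+1)},\qquad M_j=\frac{Y}{H^jB_j}.$$

Up to a constant, $M_j$ is $Y$ raised to the power

$$1+\eta-\Big[(j+1)\eta+\frac{1+2\eta}{2(j+1)}\Big]\le\kappa(\eta),$$

where we used the inequality between arithmetic and geometric means.

If $B\ge B_1$, Eq. (A2) with $k=D=1$ gives $|\mathcal E(B)|/B\lesssim Y^\epsilon M_1$.

If $B_k\le B<B_{k-1}$ with $k\ge2$, then $B^k/\sqrt Y\le H$. We choose

$$D=\max\Big\{1,\Big\lfloor\tfrac12\big(B^k/\sqrt Y\big)^{1/(k-1)}\Big\rfloor\Big\}\le H/2 .$$

With this choice $R^{2k}D^2=B^{2k}/D^{2k-2}\lesssim Y$ and $D^{k-1}\le1+B^k/\sqrt Y$. The number $R$ is large: either $R=B\ge H$, or $R\ge(\sqrt Y/B)^{1/(k-1)}$ with $B\le Y^{3/8}$. Equation (A2) therefore gives

$$\frac{|\mathcal E(B)|}B\lesssim\frac{Y^{1+\epsilon}}{H^k}\Big(\frac1B+\frac{B^{k-1}}{\sqrt Y}\Big)\le Y^\epsilon(M_k+M_{k-1}).$$

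Only $O(1/\eta)$ values of $k$ occur, because $B\ge H$. Hence $|\mathcal E(B)|/B\lesssim Y^{\kappa+\epsilon}$ throughout $H\le B\le\sqrt Y$.

Finally, let $t\ge3\sqrt Y$ and $B=2Y/t$. If $y\le Y$ lies outside $\mathcal E(B)$, its interval contains a product $ab$ with $b\le4B\le t$ and $a\le2Y/B=t$. So $\mu(y)>t$ implies $y\in\mathcal E(B)$. Also $\mu(y)\le2Y/H$, because every interval contains a multiple of $H$. It follows that

$$\int_0^Y[\mu-3\sqrt Y]_+\,dy\le\int_H^{\sqrt Y}\frac{2Y|\mathcal E(B)|}{B^2}\,dB\lesssim Y^{1+\kappa+\epsilon}.$$

The rest of $J$ is at most the integral of $[\min(\mu,3\sqrt Y)-\sqrt y]_+$, which is $o(Y^{3/2})$ by Eq. (A1). This proves Eq. (3.12).

## Appendix B: Completely unknown signal

### 1. Mean cost of an odd eigenvalue

For odd $g>1$, $\nu(g)$ is the least $a$ such that $g=ab$ with $a\ge b$. It is at least the largest prime factor of $g$.

Suppose that $a=\nu(g)$ is composite, with a prime factor $p\le\sqrt a$. Minimality applied to $g=(a/p)(bp)$ forces $bp\ge a$, and so $a\le g^{2/3}$. Thus $\nu(g)$ equals the largest prime factor of $g$ up to $O(g^{2/3})$.

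As in the classical average of the largest prime factor [17], the prime number theorem gives

$$\sum_{\substack{0<g\le x\\ g\ \rm odd}}\nu(g)=\sum_{\substack{b\le x^{1/3}\\ b\ \rm odd}}\ \sum_{p\le x/b}p+O(x^{5/3})\sim\frac{\pi^2x^2}{16\ln x}.\tag{B1}$$

Put $X=\bar N\ln\bar N$ and $c=\pi^2/4$. For fixed $s\ge0$ and $\delta>0$, the average of $\nu/\bar N$ over the odd integers in $[sX,(s+\delta)X]$ therefore tends to $c(s+\delta/2)$.

### 2. Attainability

Take $\psi_g\propto f(g/X)$ on the odd integers, with $f\ge0$ smooth, normalized, and compactly supported. Then

$$X^2\Delta^2\phi\to\|f'\|^2,\qquad\frac{\langle N\rangle}{\bar N}\to c\int|s|f^2\,ds .$$

The ground energy of $-\lambda\,d^2/ds^2+c|s|$ is $\lambda^{1/3}c^{2/3}|a_1'|$. Optimizing $\lambda$ as in Sec. III A, we find that the infimum of $\|f'\|^2$ under $c\int|s|f^2\,ds\le1$ is

$$\frac4{27}\,c^2|a_1'|^3=\frac{\pi^4|a_1'|^3}{108}.\tag{B2}$$

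This gives the upper bound in Eq. (3.16). The same Airy problem arises for linear phase shifts [9].

### 3. Optimality

We must exclude probes that exploit fluctuations of $\nu$ or that lie far from the origin. We may assume $X^2\Delta^2\phi\le A$ for a constant $A$. By Eq. (3.15), the even eigenvalues then have total probability at most $2\Delta^2\phi=o(1)$.

Fix $\Lambda>0$ and a small $\delta>0$, and let $v(s)=\min(\Lambda,c|s|)$. Divide the odd integers of each sign into blocks of $L=\lfloor\delta X/2\rfloor$ consecutive terms. We claim that, for large $\bar N$, the average of $\nu/\bar N$ over any block is at least $v(g/X)-O(\delta)$ for each $g$ in that block.

Let $x$ be the least value of $|g|$ in the block, and let $M$ be a large constant. For $x\le MX$ the claim follows from Eq. (B1). For $x>X^2$ it follows from $\nu(g)\ge\sqrt{|g|}$.

For $MX<x\le X^2$ we use Chebyshev's argument. The sum of $\ln|g|$ over the block is at least $L\ln x$. An odd prime power $p^j\le2x$ divides at most $L/p^j+1$ members of the block. The primes $p\le L$ therefore contribute at most

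$$L\sum_{p\le L}\frac{\ln p}{p-1}+\pi(L)\ln2x=L\ln L+O(L),$$

where $\pi(L)$ counts the primes up to $L$. Hence at least $L[\ln(x/L)-O(1)]/\ln2x$ members have a prime factor above $L$, and for them $\nu>L$. The block average of $\nu$ is then at least

$$\frac{L\,[\ln(M/\delta)-O(1)]}{\ln(2X^2)}.$$

This exceeds $\Lambda\bar N$ when $M$ is large in terms of $\delta$ and $\Lambda$. The claim follows.

Let $m_g$ be the minimum of $\psi$ over the block containing $g$. The Cauchy–Schwarz inequality within each block, followed by Eq. (3.15), gives

$$\sum_{g\ \rm odd}(\psi_g-m_g)^2\le L^2\sum_g(\psi_{g+2}-\psi_g)^2\le A\delta^2 .$$

Since $m_g$ is constant on blocks, the claim implies

$$1\ge\sum_{g\ \rm odd}m_g^2\,\frac{\nu(g)}{\bar N}\ge\sum_{g\ \rm odd}\psi_g^2\,v(g/X)-O\big(\delta+\delta\Lambda\sqrt A\big).$$

As $\delta$ is arbitrary, the last sum is at most $1+o(1)$.

Let $f$ interpolate linearly the values $f(g/X)=\sqrt{X/2}\,\psi_g$ at odd $g$. Then

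$$\|f\|^2=1-o(1),\qquad\|f'\|^2\le X^2\Delta^2\phi,\qquad\int vf^2\,ds\le1+o(1).$$

For every $\lambda>0$, the quantity $\lambda X^2\Delta^2\phi+1+o(1)$ is therefore at least the ground energy of $-\lambda\,d^2/ds^2+v$. As $\Lambda\to\infty$, this energy increases to $\lambda^{1/3}c^{2/3}|a_1'|$. Optimizing $\lambda$ bounds $\liminf X^2\Delta^2\phi$ from below by the value in Eq. (B2). This completes the proof of Eq. (3.16).
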